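\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sph{\mathbb{S}}
\def\E{\mathbb{E}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\vs{\varsigma}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Depth removes the curse of dimensionality\\ for neural Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large a neural network must be in order to be a Lyapunov function of an exponentially stable differential equation. Let $n$ be the state dimension and $\chi$ the settling time in units of the inverse Lipschitz constant. For every analytic vector field that a network can evaluate accurately, in particular for every polynomial one, we construct a deep network that satisfies the Lyapunov inequalities exactly. Its size is polynomial in $n$, in $\chi$ and in the size of the vector field. No compositional structure or small-gain condition is needed. We then give explicit systems of degree five for which $\OO(n\chi^3)$ neurons suffice, whereas a well-conditioned Lyapunov function with one hidden layer needs $\exp(\Theta(n\chi))$ neurons. The same lower bound holds for compositional functions and for radial basis functions. The depth of our construction is optimal up to a logarithmic factor.
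\end{abstract}

\section{Introduction}

A Lyapunov function reduces the stability of an equilibrium to a pair of inequalities, and its sublevel sets estimate the domain of attraction. As such functions can rarely be written down, they are computed numerically, using polynomials, radial basis functions or triangulations; see the survey \cite{GH}. In these methods the number of unknowns grows so quickly with the state dimension $n$ that only small systems can be treated.

Gr\"une \cite{Gr} showed that neural networks escape this curse of dimensionality if the system has a \emph{compositional} Lyapunov function. This is a sum of functions of boundedly many, possibly linearly transformed, coordinates, and it exists under a small-gain condition. His result raises two questions. Are there small networks for systems without such structure, and can they be true rather than approximate Lyapunov functions? And is the curse real for the classical methods? The second question is not settled by approximation theory, because a stable system has many Lyapunov functions and a lower bound has to exclude all of them.

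In this paper we answer both questions for exponentially stable systems. Let $M$ be the overshoot, $\lambda$ the decay rate and $L$ a Lipschitz constant, and put $\chi=(L/\lambda)\ln(2M)$. Theorem \ref{thm:upper} turns an accurate network for an analytic vector field into a true Lyapunov function. The number of neurons is multiplied by about $(\chi+\log n)^3$, and nothing is assumed about how the states interact. For the converse we construct globally exponentially stable polynomial systems with $M=3$ and $\chi$ of any order between $\log n$ and $n$. For these systems we obtain the following bounds.

\begin{center}
\begin{tabular}{lll}
\hline
representation & size & result\\ \hline
$\OO(\chi)$ hidden layers & $\OO(n\chi^3)$ suffices & Cor.~\ref{cor:poly}\\
one hidden layer & $\exp(\Theta(n\chi))$ & Cor.~\ref{cor:poly}, Thm.~\ref{thm:shallow}\\
compositional, blocks of dimension $\le n/16$ & $\exp(\Omega(n\chi))$ & Thm.~\ref{thm:shallow}\\
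radial basis functions & $\exp(\Omega(n\chi))$ & Thm.~\ref{thm:shallow}\\
$\ell$ hidden layers (ReLU) & $\exp(\Omega(\chi/\ell))-1$ & Thm.~\ref{thm:depth}\\ \hline
\end{tabular}
\end{center}

The three middle rows concern functions that decrease at rate $\|x\|^2$ and are not exponentially large. They put no restriction on weights, activation functions or kernels. For $\chi$ of order $\log n$, the gap is thus between $n\log^3n$ and $n^{\Omega(n)}$ neurons. We also show that, if the vector field is merely Lipschitz, networks of every depth suffer from the curse.

There is a large body of earlier work on upper bounds. Networks whose size depends on compositional or decaying interaction structure appear in \cite{Gr,GZY,SSKG}. True neural Lyapunov functions are known to exist in great generality \cite{LMFZ,Liu}, but these existence results do not give polynomial size. Kang and Gong \cite{KG} and Kang, Sun and Xu \cite{KSX} approximate flows and Zubov functions by unrolling numerical schemes, as we do. Their estimates concern function values rather than the Lyapunov inequalities, and with a scheme of fixed order the Gronwall factor $e^{\chi}$ has to be paid for in size. We avoid this by using a scheme of high order, an idea familiar from the complexity theory of polynomial differential equations \cite{PG}. Combining Massera's integral \cite{Ma} with Picard iteration is due to Peet and Papachristodoulou \cite{PP}, who obtained polynomial Lyapunov functions of very large degree.

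The closest lower bound is that of Zhao, Zhao and Gan \cite{ZZG}. They prove that, in fixed dimension, polynomial and rational Lyapunov functions need degree $\exp(\Theta(L/\lambda))$ in the worst case. Their systems reverse an internal flow by a slow clock, which forces every Lyapunov function to oscillate along a curve. Our example uses the same mechanism, and the ReLU bound in the table combines it with the counting argument of Telgarsky \cite{T1}. What we add is an internal flow with an exact rotational symmetry. It permits an averaging argument in high dimension, and this produces the factor $n$ in the exponent. Spherical harmonics were used in a similar way by Daniely \cite{Da} to separate depths for the approximation of one given function; for such separations with unrestricted weights see \cite{ES,ZR}.

Section \ref{sec:problem} states the problem and Section \ref{sec:nn} collects facts about networks. The upper bounds are proved in Section \ref{sec:upper}. Section \ref{sec:example} introduces the example, and Section \ref{sec:lower} derives the lower bounds from it. Section \ref{sec:discussion} discusses the scope of the results, and Section \ref{sec:conclusion} concludes.

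\section{Problem formulation}\label{sec:problem}

Let $f:\R^n\to\R^n$ be locally Lipschitz with $f(0)=0$, let $\varphi_t$ be the flow of
\[ \dot x=f(x), \]
and let $K\subset\R^n$ be a compact set containing $0$. We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_\infty$ for the maximum norm on $\C^n$ and its induced matrix norm.

\begin{definition}\label{def:lf}
A continuous function $W$ is a \emph{Lyapunov function on $K$} if $W(0)=0$, $W>0$ on $K\setminus\{0\}$, and $W(\varphi_t(x))<W(x)$ whenever $x\ne0$, $t>0$ and $\varphi_s(x)\in K$ for all $s\in[0,t]$. It is \emph{normalized} if in this situation
\[ W(x)-W(\varphi_t(x))\ge\int_0^t\|\varphi_s(x)\|^2\,ds. \]
\end{definition}

This weak notion is the one used in our lower bounds. The functions we construct are smooth and satisfy $DW(x)f(x)\le-\|x\|^2$ and two-sided quadratic bounds on $K$. These are the conditions that the training scheme in \cite{Gr} aims at. We do not require that $K$ itself lies in a sublevel set on which they hold.

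\begin{assumption}\label{ass}
There are $M,C\ge1$, $\rho\in(0,1]$ and $L\ge\lambda>0$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\varphi_t(x)\|\le Me^{-\lambda t}\|x\|$ and $\|\varphi_t(x)\|_\infty\le C$ for all $x\in K$ and $t\ge0$.
\item $f$ extends holomorphically to
\[ U:=\{z\in\C^n:\ \|z-\varphi_t(x)\|_\infty<\rho\text{ for some }x\in K,\ t\ge0\}, \]
and $\|f\|_\infty\le L\rho$, $\|Df\|_\infty\le L$ on $U$.
\end{enumerate}
\end{assumption}

Throughout we put
\[ T:=\frac{\ln(2M)}{\lambda},\qquad \chi:=LT\ge\ln2. \]
By time $T$, every trajectory starting in $K$ has at least halved its norm. Our aim is to determine the size of a network that is a Lyapunov function on $K$ in terms of $n$ and $\chi$.

\section{Deep neural networks}\label{sec:nn}

We use feedforward networks as in \cite{Gr}. A neuron applies an activation function to an affine function of the preceding layer, and the output is an affine function of the last hidden layer. We denote the number of hidden layers by $\ell$ and the total number of hidden neurons by $N$. Weights and biases are called parameters. The activation is either the ReLU function $\max\{t,0\}$ or the softplus function $\sigma(t)=\ln(1+e^t)$ used in \cite{Gr}.

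Two softplus neurons pass a value on unchanged, since $\sigma(t)-\sigma(-t)=t$. Two neurons also approximate a square: the function
\[ \sq_\eps(t):=4\eps^{-2}\big(\sigma(\eps t)+\sigma(-\eps t)-2\ln2\big)=8\eps^{-2}\ln\cosh(\eps t/2) \]
is holomorphic for $|\eps t|<\pi$, and its Taylor series gives
\begin{equation}\label{eq:sq}
|\sq_\eps(t)-t^2|\le\eps^2|t|^4\qquad\text{for }t\in\C,\ |\eps t|\le1.
\end{equation}

For the depth bound we will replace $\sigma$ by a rational function, as is done for ReLU networks in \cite{T2}.

\begin{lemma}\label{lem:rat}
For each $\Lambda\ge2$ there is a real rational function $\tilde\sigma$ of degree $\OO(\log^2\Lambda)$ with $|\tilde\sigma-\sigma|\le1/(4\Lambda)$ on $[-\Lambda,\Lambda]$.
\end{lemma}

\begin{proof}
The function $\sigma$ is holomorphic outside $\{iy:y\in\R,\ |y|\ge\pi\}$, and it is $\OO(\Lambda)$ on the region $\{|\re\zeta|\le2\Lambda,\ |\im\zeta|\le1+|\re\zeta|\}$. A boundary point $\zeta$ of this region has distance $\Omega(1+|\zeta|)$ from $[-\Lambda,\Lambda]$. Hence the boundary splits into $\OO(\log\Lambda)$ arcs, each at most half as long as its distance from this interval. Pick a point $\zeta_0$ on each arc and insert
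\[ \frac1{\zeta-t}=\sum_{j\ge0}\frac{(\zeta_0-\zeta)^j}{(\zeta_0-t)^{j+1}} \]
into Cauchy's formula for $\sigma(t)$. Truncation after $j$ terms gives a rational function of degree at most $j$ and an error $\OO(\Lambda2^{-j})$ per arc. Choose $j=\OO(\log\Lambda)$, add up and take the real part.
\end{proof}

\section{Network structure and upper complexity bounds}\label{sec:upper}

\subsection{The case of analytic vector fields}

Let Assumption \ref{ass} hold, and put
\[ r:=\rho e^{-\chi}/8,\qquad \beta:=\frac{r^2}{64L},\qquad K_r:=\{z\in\C^n:\ \|z-x\|_\infty<r\text{ for some }x\in K\}. \]
For $z$ and $x$ as in the definition of $K_r$, Gronwall's inequality gives
\begin{equation}\label{eq:tube}
\|\varphi_t(z)-\varphi_t(x)\|_\infty\le\rho/8\qquad\text{for }t\in[0,T].
\end{equation}
Therefore Massera's function
\[ V(z):=2\int_0^T\sum_{a=1}^n\big(\varphi_t(z)_a\big)^2\,dt \]
is holomorphic on $K_r$. The following lemma shows that approximating its values on $K_r$ is enough to obtain the Lyapunov inequalities, also near the equilibrium.

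\begin{lemma}\label{lem:pert}
Let $W_0$ be holomorphic on $K_r$, real at real points, and such that $|W_0-V|\le\beta$ on $K_r$. Then $W(x):=W_0(x)-W_0(0)-DW_0(0)x$ satisfies
\begin{equation}\label{eq:lf}
\frac{\|x\|_\infty^2}{2L}\le W(x)\le\frac{2M^2}{\lambda}\|x\|^2,\qquad DW(x)f(x)\le-\|x\|^2\qquad\text{for all }x\in K.
\end{equation}
\end{lemma}

\begin{proof}
At every point $y$ of a trajectory starting in $K$ we have $\|f(y)\|_\infty\le L\|y\|_\infty$. This follows from the bound on $Df$ if $\|y\|_\infty<\rho$, and from the bound on $f$ otherwise. Thus $\|\varphi_t(x)\|_\infty\ge e^{-Lt}\|x\|_\infty$, and for $x\in K$
\[ \frac{3\|x\|_\infty^2}{4L}\le V(x)\le\frac{M^2}{\lambda}\|x\|^2,\qquad DV(x)f(x)=2\|\varphi_T(x)\|^2-2\|x\|^2\le-\tfrac32\|x\|^2. \]
Since $V(0)=0$ and $DV(0)=0$, the difference $E:=W-V$ is $E_0:=W_0-V$ minus its affine Taylor polynomial at $0$. We claim that for $x\in K$ and $v\in\R^n$
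\[ |E(x)|\le16\beta r^{-2}\|x\|_\infty^2,\qquad|DE(x)v|\le16\beta r^{-2}\|x\|_\infty\|v\|_\infty. \]
If $\|x\|_\infty\ge r/2$, this follows from $|E_0|\le\beta$ and Cauchy's estimate $|DE_0\,v|\le\beta\|v\|_\infty/r$ at $x$ and at $0$. Otherwise, Cauchy's estimate on polydiscs of radius $r/4$ bounds the bilinear form $D^2E_0$ by $16\beta/r^2$ on the segment from $0$ to $x$, and we integrate along it. As $16\beta/r^2=1/(4L)$, we obtain \eqref{eq:lf}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let Assumption \ref{ass} hold and put
\[ p:=\big\lceil21\chi+\log_2(nC^2/\rho^2)+17\big\rceil. \]
Let $g:\R^n\to\R^n$ be a softplus network with $N_g$ neurons in $\ell_g$ hidden layers that extends holomorphically to $U$, with $\|g-f\|_\infty\le8^{-p}L\rho$ on $U$. Then there is a softplus network $W$ that satisfies \eqref{eq:lf} and has $p\ell_g+1$ hidden layers and
\[ N\le p^3N_g+2n(p^2+p\ell_g+1) \]
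neurons. Its parameters are given by explicit formulas. They are bounded by $4^p$ times a polynomial in $p,n,N_g,C,T$ and the largest modulus of a parameter of $g$.
\end{theorem}

\begin{proof}
Let $J:=\lceil16\chi\rceil\le p$ and $h:=T/J$, so that $Lh\le1/16$. Fix $z\in K_r$.

\emph{Step 1: collocation.} Let $c_1,\dots,c_p$ be the Gauss--Legendre nodes in $[0,1]$ and $\pi_1,\dots,\pi_p$ their Lagrange polynomials. Put
\[ a_{il}:=\int_0^{c_i}\pi_l,\qquad b_l:=\int_0^1\pi_l. \]
Then $b_l>0$ and $\sum_lb_l=1$. For any choice of signs, exactness of Gauss quadrature gives $\int_0^1(\sum_l\pm\pi_l)^2=\sum_lb_l=1$, an observation going back to \cite{ET}. By Cauchy--Schwarz, $\sum_l|a_{il}|\le1$.

Let $0\le j<J$. By \eqref{eq:tube} and Cauchy's existence theorem, $t\mapsto\varphi_t(z)$ extends holomorphically to the disc of radius $1/(2L)\ge8h$ about $jh$. There its coordinates are bounded by $2C$ and their derivatives by $L\rho$. A holomorphic function bounded by $1$ on this disc differs on $[jh,(j+1)h]$ from its Taylor polynomial of degree $p-1$ by at most $\frac878^{-p}$. Our quadrature rules are exact for this polynomial, so their error for such a function is at most
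\begin{equation}\label{eq:quad}
\tfrac{16}{7}\,h\,8^{-p}.
\end{equation}
Consequently the points $Y_{ji}:=\varphi_{(j+c_i)h}(z)$ satisfy
\[ Y_{ji}=z+h\sum_{j'<j}\sum_lb_lf(Y_{j'l})+h\sum_la_{il}f(Y_{jl})+d_{ji},\qquad\|d_{ji}\|_\infty\le\frac{j+1}{7}\rho\,8^{-p}. \]

\emph{Step 2: staggered Picard iteration.} We solve these equations on all time intervals at once, but interval $j$ joins only in round $j$. Put $X^0_{0i}:=z$. For $0\le k<p$ and $j\le\min\{k+1,J-1\}$ define
\begin{equation}\label{eq:picard}
X^{k+1}_{ji}:=z+h\sum_{j'<j}\sum_lb_l\,g(X^k_{j'l})+h\sum_la_{il}\,g(X^k_{jl}),
\end{equation}
where the last sum is omitted if $j=k+1$. We claim that
\begin{equation}\label{eq:err}
e^k_j:=\max_i\|X^k_{ji}-Y_{ji}\|_\infty\le\frac\rho4\,2^{j-k}\qquad\text{for }j\le\min\{k,J-1\}.
\end{equation}
For $k=0$ the error is at most $hL\rho\le\rho/16$. Suppose that \eqref{eq:err} holds for $k$. By \eqref{eq:tube}, $X^k_{ji}$ and $Y_{ji}$ lie in a common ball contained in $U$, so
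\[ \|g(X^k_{ji})-f(Y_{ji})\|_\infty\le Le^k_j+8^{-p}L\rho. \]
Hence $e^{k+1}_j$ is at most the sum of the three terms
\[ \frac1{16}\sum_{j'\le\min\{j,k\}}e^k_{j'},\qquad\Big(\frac17+\frac1{16}\Big)(j+1)\rho\,8^{-p},\qquad hL\rho, \]
the last of which occurs only for $j=k+1$. Each is at most $\frac{\rho}{16}2^{j-k-1}$; for the second we use $j+1\le2^j$ and $k+1\le p$. This proves \eqref{eq:err}. In particular, all iterates are well defined and holomorphic in $z\in K_r$.

\emph{Step 3: the output.} With $\eps:=2^{-p}/(2C)$ put
\[ W_0(z):=2h\sum_{j<J}\sum_lb_l\sum_{a=1}^n\sq_\eps\big((X^p_{jl})_a\big). \]
By \eqref{eq:sq}, \eqref{eq:err} and \eqref{eq:quad}, the latter applied to the squared coordinates,
\[ |W_0-V|\le2TnC^2\big(4\cdot4^{-p}+2^{J-p}+10\cdot8^{-p}\big)\le8TnC^2\,2^{J-p}\le\beta/2. \]
The last inequality is equivalent to $2^p\ge2^{16+J}\chi e^{2\chi}nC^2/\rho^2$. It holds because $J\le16\chi+1$ and $\chi e^{2\chi}\le2^{5\chi}$. Lemma \ref{lem:pert} now gives \eqref{eq:lf}.

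\emph{Step 4: counting.} Each of the $p$ rounds \eqref{eq:picard} consists of at most $Jp\le p^2$ parallel copies of $g$. The linear combinations are absorbed into the next layer. The last hidden layer has $2nJp$ neurons for the squares. Another $2n$ neurons in each layer carry the input along. The affine correction is part of the output, and its coefficients are at most $\beta$ and $\beta/r$. The bounds on $N$ and on the parameters follow.
\end{proof}

\subsection{The case of polynomial vector fields}

If $f$ is itself a softplus network, one takes $g=f$. For polynomial $f$, the analyticity assumption and the existence of $g$ are automatic.

\begin{corollary}\label{cor:poly}
Let $f$ be a polynomial vector field of degree at most $d_0$, with $s$ monomials in total, that satisfies Assumption \ref{ass}(i). Let $A$ bound the sum of the moduli of the coefficients of each component. Then Assumption \ref{ass}(ii) holds with $\rho=1$ and $L=\max\{\lambda,d_0A(C+1)^{d_0}\}$, and $p=\OO(\chi+\log(nC))$. The inequalities \eqref{eq:lf} are satisfied by
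\begin{enumerate}[(a)]
\item a softplus network with $\OO(p)$ hidden layers and $\OO(p^3(s+n))$ neurons;
\item a polynomial of degree $2^{\OO(p)}$ that can be evaluated with $\OO(p^4(s+n))$ arithmetic operations;
\item a softplus network with one hidden layer and $2^{\OO(np)}$ neurons.
\end{enumerate}
The implied constants depend only on $d_0$.
\end{corollary}

\begin{proof}
The bounds on $f$ and $Df$ hold because $\|z\|_\infty\le C+1$ on $U$.

(a) Evaluate each monomial by a binary tree of products, and replace a product $uv$ by $(\sq_\eps(u+v)-\sq_\eps(u-v))/4$. This gives $N_g=\OO(s)$ and $\ell_g=\OO(1)$. By \eqref{eq:sq}, the accuracy required in Theorem \ref{thm:upper} is reached with $\eps=2^{-\OO(p)}$.

(b) Repeat the proof of Theorem \ref{thm:upper} with $g=f$ and exact squares. Then $W_0$ is a polynomial of degree at most $\Delta:=2d_0^{\,p}$, and $|W_0-V|\le\beta/2$. Each round \eqref{eq:picard} costs $\OO(p^2s+p^3n)$ operations.

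(c) The polynomial $W_0$ from (b) is a linear combination of $\binom{n+\Delta}{n}$ powers $(w\cdot x+w_0)^\Delta$. Choose $b$ with $\sigma^{(\Delta)}(b)\ne0$. As in \cite{Mh}, we use that
\[ \eps^{-\Delta}\sum_{j=0}^\Delta(-1)^{\Delta-j}\binom\Delta j\sigma(b+j\eps t)\to\sigma^{(\Delta)}(b)\,t^\Delta\qquad(\eps\to0), \]
uniformly on bounded subsets of $\C$. So one hidden layer with $(\Delta+1)\binom{n+\Delta}{n}$ neurons approximates $W_0$ within $\beta/2$ on $K_r$. Lemma \ref{lem:pert} applies, and the affine correction needs two further neurons.
\end{proof}

\section{A family of hard systems}\label{sec:example}

The systems in this section double a phase repeatedly, let the result change the amplitude of the whole state, and then undo the doublings. A Lyapunov function has to predict the change in amplitude from a state in which the doubled phase is not visible.

Fix integers $\nu\ge16$ and $m$ with $4\log_2\nu\le m\le\nu$, and put $k:=2^{m-1}$. The state is
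\[ x=(\xi,\eta,z,u,\omega_1,\omega_2)\in\C^\nu\times\C^\nu\times\C^m\times\R^m\times\C\times\C\cong\R^n, \]
where $n=4\nu+3m+4\le8\nu$. From now on $K:=[-1,1]^n$. With $\langle\xi,\eta\rangle=\sum_j\xi_j\bar\eta_j$, define the quadratic forms
\[ q:=\frac{\langle\xi,\eta\rangle}{\nu},\qquad w_1:=q+u_1z_1,\qquad w_j:=z_{j-1}^2\ \ (j\ge2),\qquad Q:=|\omega_2|^2+|z_m|^2+u_m^2. \]
Let $P$ be the vector field, homogeneous of degree five, given by $\xi'=\eta'=0$ and
\begin{align*}
z_j'&=\im(\omega_1)\,u_j^2w_j,& u_j'&=-\im(\omega_1)\,u_j\re(\bar w_jz_j),\\
\omega_1'&=\frac{iQ^2}{20m}\,\omega_1,&\omega_2'&=\frac{iQ^2}{40m}\,\omega_2.
\end{align*}
Our system is
\begin{equation}\label{eq:ex}
\dot x=P(x)+(\psi(x)-\lambda)x,\qquad\psi:=\frac{Q\,\im(\omega_2)\re(z_m)}{80m},\qquad\lambda:=\frac1{2560m}.
\end{equation}

The flow of $P$ preserves $\xi$, $\eta$, $|\omega_1|$, $|\omega_2|$ and each $|z_j|^2+u_j^2$, hence also $Q$. If $Y'=P(Y)$, then by homogeneity $x(t)=r(t)Y(\tau(t))$ solves \eqref{eq:ex} whenever
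\begin{equation}\label{eq:scal}
\dot\tau=r^4,\qquad\dot r=\big(r^4\psi(Y(\tau))-\lambda\big)r,\qquad\tau(0)=0.
\end{equation}
Along $Y$, the pair $(z,u)$ follows the \emph{internal flow}
\begin{equation}\label{eq:int}
dz_j/ds=u_j^2w_j,\qquad du_j/ds=-u_j\re(\bar w_jz_j)
\end{equation}
in the time $s(\tau)=\int_0^\tau\im\omega_1$. This flow is complete because it preserves $|z_j|^2+u_j^2$.

\begin{lemma}\label{lem:ges}
Every solution of \eqref{eq:ex} satisfies $\|x(t)\|\le3e^{-\lambda t}\|x(0)\|$ for $t\ge0$. Solutions starting in $K$ remain in $[-4,4]^n$.
\end{lemma}

\begin{proof}
Take $Y(0)=x(0)$ and $r(0)=1$. Then \eqref{eq:scal} gives $r=\exp(\int_0^\tau\psi(Y)-\lambda t)$. If $Q=0$, the integral vanishes. Otherwise $\omega_1$, $s$ and hence $(z,u)$ have period $\Pi=40\pi m/Q^2$ in $\tau$, while $\omega_2(\tau+\Pi)=-\omega_2(\tau)$. So $\psi(Y)$ changes sign under a shift by $\Pi$. Since $|\psi|\le Q^2/(160m)$, its integral from $0$ to any $\tau$ has modulus at most $\Pi Q^2/(160m)=\pi/4$. Thus the solution is global and $r\le e^{\pi/4}e^{-\lambda t}$. Finally, $P$ preserves the norms of blocks of at most three real coordinates, and $\sqrt3e^{\pi/4}<4$.
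\end{proof}

The system has $\OO(n)$ monomials, and the coefficient sum of each component is bounded by an absolute constant. Hence $L$ is an absolute constant, $\chi=\Theta(m)$ and $p=\OO(m)$. By Corollary \ref{cor:poly}(a), \eqref{eq:ex} has a normalized softplus Lyapunov function on $K$ with
\begin{equation}\label{eq:deep}
N=\OO(nm^3),\qquad\ell=\OO(m),\qquad\max_KW=\OO(nm),
\end{equation}
and with parameters bounded by $2^{\OO(m)}$. By part (c), one hidden layer with $2^{\OO(nm)}$ neurons also suffices, with the same bound on $\max_KW$.

The lower bounds compare the values of a Lyapunov function at the points
\[ y_\vs(\xi,\eta,R):=R^{1/4}\big(\xi,\eta,0,(1,\dots,1),1,\vs\big),\qquad\vs=\pm1,\quad R\in I:=[\tfrac1{10},\tfrac18]. \]

\begin{lemma}\label{lem:return}
Let $\|\xi\|,\|\eta\|\le1$, and let $q=q(\xi,\eta)$ satisfy $|q|\ge2^{-m}$. There is a smooth function $\Theta(c,R)$ on $[0,1]\times I$, which depends on $(\xi,\eta)$ only through $|q|$ and does so continuously, with the following properties.
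\begin{enumerate}[(a)]
\item If $c:=\vs\cos(k\arg q)\ge0$, then the solution starting at $y_\vs(\xi,\eta,R)$ reaches $y_{-\vs}(\xi,\eta,\Theta(c,R))$ without leaving $K$, and $\int\|x\|^2dt\ge1$ along the way.
\item $\Theta(0,R)<\frac1{10}$, \ $\Theta(1,R)>\frac18$, \ $0<\partial_c\Theta\le15$ \ and \ $\partial_R\Theta\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solution of \eqref{eq:int} starting at $z=0$, $u=(1,\dots,1)$ is
\[ z_j=a_j(s)\exp(i2^{j-1}\arg q),\qquad u_j=(1-a_j^2)^{1/2}, \]
where the $a_j$ increase from $0$ according to
\[ \frac{da_1}{ds}=u_1^2(|q|+u_1a_1),\qquad a_j(s)=\tanh\int_0^sa_{j-1}^2\quad(j\ge2). \]
As long as $a_1\le0.7$, we have $da_1/ds\ge(|q|+a_1)/3$ and so $a_1\ge2^{-m}(e^{s/3}-1)$. Therefore $a_1\ge0.7$ for $s\ge3m$. Since $\tanh(2\cdot0.7^2)>0.7$, each $a_j$ reaches $0.7$ at most two time units after $a_{j-1}$. Hence $a_m\ge0.7$ for $s\ge5m$.

Now use \eqref{eq:scal} with $Y(0)=y_\vs(\xi,\eta,1)$ and $r(0)=R^{1/4}$. Along $Y$ we have $Q=2$. With $\theta:=\tau/(10m)$ we get
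\[ \omega_1=e^{2i\theta},\qquad\omega_2=\vs e^{i\theta},\qquad s=10m\sin^2\theta. \]
At $\theta=\pi$ the internal flow has been undone, so $Y=y_{-\vs}(\xi,\eta,1)$. By \eqref{eq:scal}, $R(\theta):=r^4$ solves the linear equation
\[ \frac{dR}{d\theta}=cA(\theta)R-\frac1{64},\qquad A(\theta):=\sin\theta\;a_m(10m\sin^2\theta). \]
We define $\Theta(c,R(0)):=R(\pi)$. Here $0\le A\le\sin\theta$ on $[0,\pi]$, and $A\ge0.7\sin\theta$ on $[\pi/4,3\pi/4]$. So $0.98\le\int_0^\pi A\le2$.

For $c\in[0,1]$ and $R(0)\in I$ it follows that
\[ \tfrac1{20}<\tfrac1{10}-\tfrac\pi{64}\le R(\theta)\le e^2/8<1. \]
Thus $\theta=\pi$ is reached in finite time, $x$ stays in $K$, and $\int\|x\|^2dt=\int\|Y\|^2r^{-2}d\tau\ge1$. This proves (a). For (b), variation of constants gives
\[ \Theta(0,R)\le\tfrac18-\tfrac\pi{64}<\tfrac1{10},\qquad\Theta(1,R)\ge e^{0.98}\big(\tfrac1{10}-\tfrac\pi{64}\big)>\tfrac18, \]
\[ \partial_R\Theta=e^{c\int_0^\pi A}\ge1,\qquad\partial_c\Theta=\int_0^\pi e^{c\int_\theta^\pi A}A(\theta)R(\theta)\,d\theta\in(0,2e^2].\qedhere \]
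\end{proof}

\section{Lower complexity bounds}\label{sec:lower}

\subsection{The case of shallow and compositional functions}

We consider functions of the form
\begin{equation}\label{eq:comp}
W(x)=\sum_{i=1}^NV_i\big(T_ix,\|x\|\big)
\end{equation}
with arbitrary matrices $T_i\in\R^{d\times n}$ and arbitrary continuous functions $V_i:\R^{d+1}\to\R$. For $d=1$ this includes networks with one hidden layer and any continuous activation. It also includes radial basis expansions, because $\|x-x_i\|$ is a function of $x_i\cdot x$ and $\|x\|$. For $d=d_{\max}$ it includes the compositional functions and both architectures of \cite{Gr}, even with overlapping subsystems.

Let $\Sph$ be the unit sphere of $\C^\nu$ with the uniform probability measure. For $(\xi,\eta)\in\Sph\times\Sph$ put
\[ \varrho:=|\langle\xi,\eta\rangle|,\qquad\alpha:=k\arg\langle\xi,\eta\rangle\bmod2\pi. \]
The angle $\alpha$ is uniformly distributed and independent of $\varrho$. We first show that short sums of the above type are almost uncorrelated with it.

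\begin{lemma}\label{lem:sphere}
Let $1\le d\le\nu/2$, and let $G=\sum_{i=1}^NG_i$ on $\Sph\times\Sph$. Assume that each $G_i$ is continuous and depends on $\xi$ only through its orthogonal projection onto some complex subspace of dimension $d$. Then
\[ \big\|\E[G\,|\,\varrho,\alpha]-\E[G\,|\,\varrho]\big\|_{L^2}\le\big(N2^{-m\nu/5}\big)^{1/2}\,\|G\|_{L^2}. \]
\end{lemma}

\begin{proof}
We use the following standard facts \cite[Chapter 12]{Ru}, \cite{Fo}. The space $L^2(\Sph)$ is the orthogonal sum of the spaces $\HH_{ab}$ of harmonic polynomials that are homogeneous of degree $a$ in $\xi$ and degree $b$ in $\bar\xi$. These are irreducible and pairwise inequivalent under the unitary group, and
\[ \dim\HH_{ab}=\frac{a+b+\nu-1}{\nu-1}\binom{a+\nu-2}{a}\binom{b+\nu-2}{b}. \]
Let $\Pi_{ab}$ be the orthogonal projection onto $\HH_{ab}$. We identify a function on $\Sph\times\Sph$ with the integral operator that has it as its kernel, with $\xi$ as the output variable. The $L^2$ norm is then the Hilbert--Schmidt norm.

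Put $\kappa:=\E[G\,|\,\varrho,\alpha]-\E[G\,|\,\varrho]$. This operator commutes with the unitary group, so $\kappa=\sum\mu_{ab}\Pi_{ab}$ by Schur's lemma. The function $t\mapsto\kappa(e^{it}\xi,\eta)$ has period $2\pi/k$ and mean zero. Hence $\mu_{ab}=0$ unless $a-b$ is a nonzero multiple of $k$, and in that case $\max\{a,b\}\ge k$.

Next we bound the rank of $\Pi_{ab}G_i$. Split $\xi=(\xi',\xi'')\in\C^d\times\C^{\nu-d}$ so that $G_i$ does not depend on $\xi''$. The range of $\Pi_{ab}G_i$ consists of elements of $\HH_{ab}$ that are invariant under unitary maps of $\xi''$. Such an element has the form $\sum_j\|\xi''\|^{2j}h_j(\xi')$, and harmonicity means
\[ \Delta h_j=-4(j+1)(j+\nu-d)\,h_{j+1}. \]
It is therefore determined by $h_0$, which lies in a space of dimension $\binom{a+d-1}{a}\binom{b+d-1}{b}$. If $\max\{a,b\}\ge k$, then
\[ \frac{\operatorname{rank}\Pi_{ab}G_i}{\dim\HH_{ab}}\le\prod_{j=d}^{\nu-2}\frac{j}{j+a}\cdot\frac{j}{j+b}\le\Big(\frac\nu k\Big)^{\nu-1-d}\le2^{-m\nu/5}, \]
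because $\nu/k\le2^{-m/2}$ and $\nu-1-d\ge2\nu/5$.

The trace of a matrix is at most the square root of its rank times its Hilbert--Schmidt norm. With Cauchy--Schwarz we conclude that
\begin{align*}
\|\kappa\|^2=\langle G,\kappa\rangle&=\sum_{a,b}\bar\mu_{ab}\operatorname{tr}(\Pi_{ab}G\Pi_{ab})\\
&\le\big(N2^{-m\nu/5}\big)^{1/2}\sum_{a,b}|\mu_{ab}|(\dim\HH_{ab})^{1/2}\|\Pi_{ab}G\Pi_{ab}\|\\
&\le\big(N2^{-m\nu/5}\big)^{1/2}\|\kappa\|\,\|G\|.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:shallow}
Let $W$ be a normalized Lyapunov function on $K$ for \eqref{eq:ex} that has the form \eqref{eq:comp} with $1\le d\le\nu/2$. Then
\[ N\cdot\big(\max_KW\big)^2\ge2^{m\nu/5-28}. \]
\end{theorem}

\begin{proof}
Fix $\vs$ and $R\in I$. The norm of $y_\vs(\xi,\eta,R)$ is constant on $\Sph\times\Sph$. Each $T_iy_\vs$ involves $\xi$ only through $d$ real linear forms, and hence through a complex subspace of dimension $d$. So Lemma \ref{lem:sphere} applies to $(\xi,\eta)\mapsto W(y_\vs(\xi,\eta,R))$.

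Let $G_\vs(R,\varrho,\alpha)$ be the average of this function over the pairs with given $\varrho$ and $\alpha$. Let $\bar G_\vs(R,\varrho)$ be the mean of $G_\vs$ over $\alpha$, and put $E_\vs:=|G_\vs-\bar G_\vs|$. The lemma gives
\begin{equation}\label{eq:small}
\E\,E_\vs(R,\varrho,\alpha)\le\delta:=\big(N2^{-m\nu/5}\big)^{1/2}\max_KW\qquad\text{for each }R\in I.
\end{equation}

Now fix $\varrho\ge1/\nu$, and drop it from the notation. Then $|q|\ge\nu^{-2}\ge2^{-m}$. By Lemma \ref{lem:return}(b), for all $R,R'\in I$ there is a unique $c\in(0,1)$ with $\Theta(c,R)=R'$. Put $\alpha_\vs=\alpha_\vs(R,R'):=\arccos(\vs c)$. By Lemma \ref{lem:return}(a) and the normalization,
\[ G_\vs(R,\alpha_\vs)-G_{-\vs}(R',\alpha_\vs)\ge1, \]
and therefore
\[ 1\le\bar G_\vs(R)-\bar G_{-\vs}(R')+E_\vs(R,\alpha_\vs)+E_{-\vs}(R',\alpha_\vs). \]
Integrate this over $(R,R')\in I^2$ and sum over $\vs=\pm1$. The terms with $\bar G$ cancel. For fixed $R$, the map $R'\mapsto\alpha_\vs$ is injective, with $|dR'/d\alpha|\le\partial_c\Theta\le15$. For fixed $R'$, the map $R\mapsto\alpha_\vs$ is injective, with $|dR/d\alpha|\le\partial_c\Theta/\partial_R\Theta\le15$. Changing variables, we obtain
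\[ 2|I|^2\le30\sum_{\vs}\int_I\int_0^{2\pi}E_\vs(R,\alpha)\,d\alpha\,dR. \]

The event $\varrho\ge1/\nu$ has probability $(1-\nu^{-2})^{\nu-1}\ge1/2$. Integrating over it and using \eqref{eq:small} gives $|I|^2\le120\pi|I|\delta$. Since $|I|=1/40$, this yields $\delta\ge2^{-14}$, which is the claim.
\end{proof}

As $\nu\ge n/8$ and $\chi=\Theta(m)$, the theorem gives $N=\exp(\Omega(n\chi))$ whenever $\max_KW\le2^{m\nu/20}$. For one hidden layer this matches Corollary \ref{cor:poly}(c). In contrast, the deep network \eqref{eq:deep} has polynomial size and a polynomially bounded maximum.

\subsection{The case of bounded depth}

\begin{theorem}\label{thm:depth}
Let $W$ be a network with $N$ neurons in $\ell$ hidden layers that is a Lyapunov function on $K$ for \eqref{eq:ex}.
\begin{enumerate}[(a)]
\item If $W$ is a ReLU network with arbitrary real parameters, then $N+1\ge2^{(m-4)/\ell}$.
\item If $W$ is a normalized softplus network whose parameters have modulus at most $2^B$, $B\ge0$, then
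\[ N\,\ell^2\big(B+\log_2(N+n)\big)^2\ge c_0\,2^{m/\ell} \]
with an absolute constant $c_0>0$.
\end{enumerate}
In particular, if $N$ and, in case (b), $B$ are polynomial in $n$, then $\ell=\Omega(\chi/\log n)$.
\end{theorem}

\begin{proof}
Let $\eta:=(1,0,\dots,0)$ and $\xi(t):=\frac{1+it}2\eta$ for $t\in[-1,1]$. Then $|q|\ge1/(2\nu)\ge2^{-m}$ and $\arg q=\arctan t$. The function
\[ G(t):=W\big(y_{1}(\xi(t),\eta,\tfrac18)\big)-W\big(y_{-1}(\xi(t),\eta,\tfrac18)\big) \]
is the difference of the restrictions of $W$ to two line segments in $K$.

Let $j$ be an integer with $-2^{m-3}\le j<2^{m-3}$. While $k\arg q$ runs from $j\pi$ to $(j+\frac12)\pi$, the number $c=(-1)^j\cos(k\arg q)$ falls from $1$ to $0$. By Lemma \ref{lem:return}(b) and continuity, there is a point $t_j$ in this range with $\Theta(c,\frac18)=\frac18$. By Lemma \ref{lem:return}(a), $(-1)^jG(t_j)>0$, and $(-1)^jG(t_j)\ge1$ if $W$ is normalized. So $G$ alternates in sign on $2^{m-2}$ increasing points.

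(a) Along a line, a layer with $N_j$ ReLU neurons multiplies the number of affine pieces by at most $N_j+1$. Thus $G$ has at most $2(N+1)^\ell$ affine pieces. Each contains at most two of the $t_j$, which gives $2^{m-2}\le4(N+1)^\ell$.

(b) Put $\Gamma:=2^{B+2}(N+n)$ and $\Lambda:=\Gamma^\ell$. Replace $\sigma$ by the function $\tilde\sigma$ of Lemma \ref{lem:rat}, whose degree is $\Delta=\OO(\ell^2\log^2\Gamma)$. By induction, for inputs in $K$ and in both networks, the arguments of the neurons in layer $j$ are bounded by $\Gamma^j/2$ and their values by $\Gamma^j$. Since $\sigma$ has Lipschitz constant $1$, the values in layer $j$ differ by at most $\Gamma^{j-1}/(4\Lambda)$. So the outputs differ by at most $1/4$, and the modified function $\tilde G$ still alternates on the $t_j$.

Along a line, the values in layer $j$ of the modified network are rational functions. By induction they can be written over a common denominator with all degrees at most $(N\Delta)^j$. Hence $\tilde G$ is rational of degree at most $2(N\Delta)^\ell$, and it has no pole in $[-1,1]$. It has at least $2^{m-2}-1$ zeros, so $N\Delta\ge2^{(m-4)/\ell}$.

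The last assertion follows by taking logarithms and using $\ell\le N$.
\end{proof}

The network \eqref{eq:deep} has $B=\OO(m)$ and $\ell=\OO(\chi)$. Its depth is therefore optimal up to a factor $\OO(\log n)$.

\subsection{The case of Lipschitz vector fields}

Finally we show that the hypotheses on $f$ in Theorem \ref{thm:upper} cannot be replaced by Lipschitz continuity.

\begin{theorem}\label{thm:lip}
Let $\nu,m,n$ be as in Section \ref{sec:example}, and choose ReLU or softplus activation. There is a vector field on $\R^n$ with the following properties. It satisfies the conclusions of Lemma \ref{lem:ges}, and its Lipschitz constant on $[-4,4]^n$ in the maximum norm is bounded by an absolute constant. Every network of any depth that is a Lyapunov function for it on $K$ has at least $2^{c_0m\nu}-n$ neurons, with an absolute constant $c_0>0$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:ges} and \ref{lem:return} use only that $q$ is a locally Lipschitz function of $(\xi,\eta)$ that is positively homogeneous of degree two. We may therefore change $q$.

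Let $\Xi\subset\Sph$ consist of the points whose first $2\nu-1$ real coordinates are multiples of $2^{-m/2}$ in $[0,(2\nu)^{-1/2}]$ and whose last coordinate is positive. Then $|\Xi|\ge2^{m\nu/4}$. For $|q|=2^{-m}$, let $c$ solve $\Theta(c,\frac18)=\frac18$, and choose angles $\phi_{\pm1}$ with $\vs\cos(k\phi_\vs)=c$. Given a sign pattern $b:\Xi\to\{\pm1\}$, put
\[ q(\xi):=2^{-m}\|\xi\|^2\sum_{\zeta\in\Xi}e^{i\phi_{b(\zeta)}}\max\Big\{0,\ 1-2^{m/2+1}\Big\|\frac{\xi}{\|\xi\|}-\zeta\Big\|\Big\},\qquad q(0):=0. \]
At each point at most one summand is nonzero. On $[-4,4]^n$, both $|q|$ and its Lipschitz constant in the maximum norm are $\OO(\nu2^{-m/2})=\OO(1)$. So the resulting field \eqref{eq:ex} has the first two properties.

By Lemma \ref{lem:return}(a), each of its Lyapunov functions satisfies
\[ \operatorname{sign}\Big(W\big(y_1(\zeta,0,\tfrac18)\big)-W\big(y_{-1}(\zeta,0,\tfrac18)\big)\Big)=b(\zeta)\qquad\text{for all }\zeta\in\Xi. \]
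Suppose that $N$ neurons suffice for every $b$. Then the architecture with $2N$ neurons and all forward connections shatters $\Xi$. The VC dimension of a feedforward architecture is bounded by a polynomial in its numbers of neurons and parameters, both for ReLU \cite{GJ} and for a fixed Pfaffian activation such as softplus \cite{KM}. Hence $|\Xi|\le(N+n)^{\OO(1)}$, which proves the claim.
\end{proof}

\section{Discussion}\label{sec:discussion}

We add some comments on the scope of the results.

\begin{enumerate}[(i)]
\item Theorem \ref{thm:upper} replaces a structural assumption on a Lyapunov function by regularity of $f$ and a bound on the settling time. The overshoot $M$ enters only through its logarithm. For very stiff systems $\chi$ is large, and a compositional Lyapunov function, where one exists, can still give a much smaller network.

\item By \cite{ZZG}, the exponential degree in Corollary \ref{cor:poly}(b) is unavoidable. The corollary shows that this is a cost of expanding the polynomial into monomials, and not of evaluating it.

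\item The construction needs no training, but it takes the constants of Assumption \ref{ass} as input. It does not decide whether a given system is stable, which is NP-hard already for cubic vector fields \cite{Ah}. Some of its weights are of size $2^{\Theta(p)}$, so an implementation needs extended precision. We make no claim about networks found by gradient methods.

\item Theorem \ref{thm:shallow} involves $\max_KW$, and Theorem \ref{thm:depth}(b) involves the size of the parameters. Both restrictions allow exponentially large values, but we do not know whether they can be removed.

\item The network in Theorem \ref{thm:upper} follows a single trajectory. For control and input-to-state Lyapunov functions one would have to optimize over inputs, and our method does not apply.
\end{enumerate}

\section{Conclusion}\label{sec:conclusion}

Exponentially stable polynomial systems, and analytic systems that networks can evaluate accurately, have true neural Lyapunov functions of size polynomial in the dimension, the settling time and the size of the vector field. No compositional structure is required for this, but depth is. For an explicit family of systems, well-conditioned shallow, compositional and radial basis representations need $\exp(\Omega(n\chi))$ terms, and networks of polynomial size need a depth nearly proportional to $\chi$.

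\begin{thebibliography}{99}\small
\bibitem{Ah} A.~A. Ahmadi, On the difficulty of deciding asymptotic stability of cubic homogeneous vector fields, Proc. American Control Conference, 2012.
\bibitem{Da} A. Daniely, Depth separation for neural networks, Proc. COLT, 2017.
\bibitem{ES} R. Eldan and O. Shamir, The power of depth for feedforward neural networks, Proc. COLT, 2016.
\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, On interpolation I, Ann. of Math. 38 (1937).
\bibitem{Fo} G.~B. Folland, Spherical harmonic expansion of the Poisson--Szeg\H{o} kernel for the ball, Proc. Amer. Math. Soc. 47 (1975).
\bibitem{GZY} N. Gaby, F. Zhang and X. Ye, Lyapunov-Net: a deep neural network architecture for Lyapunov function approximation, arXiv:2109.13359.
\bibitem{GH} P. Giesl and S. Hafstein, Review on computational methods for Lyapunov functions, Discrete Contin. Dyn. Syst. Ser. B 20 (2015).
\bibitem{GJ} P.~W. Goldberg and M.~R. Jerrum, Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers, Machine Learning 18 (1995).
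\bibitem{Gr} L. Gr\"une, Computing Lyapunov functions using deep neural networks, J. Comput. Dyn. 8 (2021); arXiv:2005.08965.
\bibitem{KG} W. Kang and Q. Gong, Neural network approximations of compositional functions with applications to dynamical systems, arXiv:2012.01698.
\bibitem{KSX} W. Kang, K. Sun and L. Xu, Data-driven computational methods for the domain of attraction and Zubov's equation, arXiv:2112.14415.
\bibitem{KM} M. Karpinski and A. Macintyre, Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks, J. Comput. System Sci. 54 (1997).
\bibitem{Liu} J. Liu, Universal approximation of maximal Lyapunov functions with anchored neural networks, arXiv:2608.17290.
\bibitem{LMFZ} J. Liu, Y. Meng, M. Fitzsimmons and R. Zhou, Physics-informed neural network Lyapunov functions: PDE characterization, learning, and verification, Automatica 175 (2025).
\bibitem{Ma} J.~L. Massera, On Liapounoff's conditions of stability, Ann. of Math. 50 (1949).
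\bibitem{Mh} H.~N. Mhaskar, Neural networks for optimal approximation of smooth and analytic functions, Neural Comput. 8 (1996).
\bibitem{PP} M.~M. Peet and A. Papachristodoulou, A converse sum of squares Lyapunov result with a degree bound, IEEE Trans. Automat. Control 57 (2012).
\bibitem{PG} A. Pouly and D.~S. Gra\c{c}a, Computational complexity of solving polynomial differential equations over unbounded domains, Theoret. Comput. Sci. 626 (2016).
\bibitem{Ru} W. Rudin, Function Theory in the Unit Ball of $\C^n$, Springer, 1980.
\bibitem{SSKG} M. Sperl, L. Saluzzi, D. Kalise and L. Gr\"une, Separable approximations of optimal value functions and their representation by neural networks, arXiv:2502.08559.
\bibitem{T1} M. Telgarsky, Benefits of depth in neural networks, Proc. COLT, 2016.
\bibitem{T2} M. Telgarsky, Neural networks and rational functions, Proc. ICML, 2017.
\bibitem{ZZG} Y. Zhao, T. Zhao and T. Gan, Limits of polynomial converse Lyapunov theory: global nonexistence and exponential degree complexity, arXiv:2612.03890.
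\bibitem{ZR} Z. Zhu and J. Ren, Depth separation and sharp approximation bounds under product distributions, arXiv:2612.41251.
\end{thebibliography}

\end{document}
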